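\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\NCA}{\smash{\overrightarrow{NCP}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cum}{cum}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{\vspace{-2cm}A Short Proof of the Fluctuation Moment Formula\\ for Resolvent Chains}
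\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reker solved the recursion for the limiting covariance of two alternating products of GUE resolvents and deterministic matrices in terms of annular non-crossing permutations and second-order free cumulants. We give a short proof of this formula, for all chain lengths, spectral parameters, and deterministic matrices. One identity for the exponents in a Wick expansion produces both of its sums, and one integration by parts shows that the result solves the recursion. No free cumulant has to be computed.
\end{abstract}

\section{Introduction}

By Wigner's semicircle law~\cite{Wigner}, the normalized trace $\langle G(z)\rangle$ of the resolvent $G(z)=(W-z)^{-1}$ of a large Wigner matrix is close to a deterministic number $m(z)$. The same phenomenon occurs for a \emph{resolvent chain}
\begin{equation}\label{eq-chain}
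G(z_1)A_1\dots G(z_k)A_k
\end{equation}
with deterministic matrices $A_1,\dots,A_k$. Cipolloni, Erd\H{o}s, and Schr\"oder~\cite{CES-therm,CES-LL} showed that its normalized trace is approximated by a sum over non-crossing partitions. In each summand, the partition determines a product of free cumulants in the $z_j$, and its Kreweras complement determines a product of traces of the $A_j$.

\medskip
On the level of fluctuations, the disk is replaced by an annulus. For polynomials in Gaussian or Wigner matrices and deterministic matrices, this is the subject of~\cite{MingoNica,MingoSpeicher,MMPS}. For the traces of~\eqref{eq-chain}, Reker~\cite{Reker-CLT} proved a central limit theorem whose covariance is defined by a recursion in the length of the chain. The main theorem of her companion paper~\cite[Thm.~2.4]{Reker} solves this recursion in the GUE case. Its proof constructs a multi-set of annular graphs with loops and double edges, analyzes their components and multiplicities, and expresses the second-order free cumulants through them. The claimed formula is then compared with the recursion term by term.

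\medskip
In this note, we prove the same theorem (Theorem~\ref{thm-main} below) by deriving the formula instead of verifying it. We expand the resolvents of an auxiliary GUE matrix at infinity and draw each Wick pairing with \emph{one vertex per resolvent}, rather than one per trace. The deterministic matrices then see such a diagram only through a permutation $\pi$ of its vertices. The order of a diagram falls short of the maximal one by a sum of three non-negative integers, and for two traces these vanish in exactly two situations, which are the two sums in the theorem. The weights that appear do not depend on the $A_j$, so taking all $A_j=\Id$ identifies them as free cumulants. Besides Gaussian calculus and the semicircle law, we only use Euler's inequality and the usual description of non-crossing permutations as its equality cases. The separate results of~\cite{Reker} on the correction terms for other Wigner ensembles are not considered here.

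\medskip
The ingredients have well-known sources. The genus expansion goes back to~\cite{tHooft,BIZ} and was applied to annular combinatorics in~\cite{MingoNica,MingoSpeicher}. Closest to our argument is the work of Collins, Mingo, \'Sniady, and Speicher~\cite{CMSS}, and Lemma~\ref{lem-count} is a diagrammatic form of their length count for partitioned permutations. Their theory yields an expansion of the same shape for polynomials in unitarily invariant matrices, and thus, together with~\cite{Reker-CLT}, another route to the theorem. That route depends on Weingarten asymptotics, the convolution calculus of partitioned permutations, and local laws, none of which is needed below. Planar maps were related to higher-order free cumulants in~\cite{BGF} and to second-order Schwinger--Dyson equations in~\cite{GMS}. Recognizing cumulants by regrouping a moment expansion is a familiar device, used recently in~\cite{Munoz} to extend the product formula of~\cite{MST} to all orders. Finally, enlarging the matrices in order to prove a deterministic identity is the ``meta argument'' of~\cite{CES-LL}, which~\cite{Reker} uses for cyclicity and for a resolvent identity.

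\medskip
The rest of this section fixes the notation and recalls the first- and second-order objects. Section~\ref{sect-results} states the recursion and its solution, and Section~\ref{sect-proof} contains the proof.

\subsection{General Notation}
We write $[k]=\{1,\dots,k\}$, and $\langle\cdot\rangle$ is the trace divided by the dimension. Let $\rho_{sc}(x)=\frac1{2\pi}\sqrt{4-x^2}$ on $[-2,2]$. Its Stieltjes transform $m(z)=\int(x-z)^{-1}\rho_{sc}(x)\dx x$ satisfies
\begin{equation}\label{eq-dyson}
-m(z)\big(z+m(z)\big)=1.
\end{equation}
For spectral parameters $z_j\in\C\setminus\R$, put $m_j:=m(z_j)$ and $q_{i,j}:=m_im_j/(1-m_im_j)$.

\medskip
Permutations are composed from right to left. The number of cycles of $\pi$ is $|\pi|$, and $B\in\pi$ means that $B$ is one of them. A cycle always carries its cyclic order. Given matrices $A_j$, we set
\[
\langle A\rangle_\pi:=\prod_{(j_1\dots j_t)\in\pi}\langle A_{j_1}\dots A_{j_t}\rangle.
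\]
For two permutations $\pi,\gamma$ of a set with $r$ elements, let $c(\pi,\gamma)$ be the number of orbits of the group they generate. \emph{Euler's inequality} (see~\cite[Eq.~(2.10)]{MingoNica}) states that
\begin{equation}\label{eq-euler}
|\pi|+|\pi^{-1}\gamma|+|\gamma|\leq r+2c(\pi,\gamma).
\end{equation}
Both sides are additive over the orbits, so equality holds if and only if it holds on each orbit.

\subsection{Preliminaries Part 1: First-Order Quantities}
We regard a non-crossing partition of $[k]$ as a permutation by ordering each block increasingly. With $\gamma=(1\dots k)$, the set $NCP(k)$ of non-crossing partitions then consists exactly of the permutations $\pi$ with equality in~\eqref{eq-euler}, and the Kreweras complement is $K(\pi)=\pi^{-1}\gamma$ (see~\cite{Biane} and~\cite[Sect.~2]{MingoNica}).

\begin{definition}[First-order free cumulants]
The divided differences of $m$ are
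\begin{equation}\label{eq-divdif}
m[1,\dots,k]:=\int_{-2}^2\frac{\rho_{sc}(x)\,\dx x}{(x-z_1)\dots(x-z_k)}.
\end{equation}
Their free cumulants $m_\circ[\cdot]$ are defined by requiring, for all $k$,
\begin{equation}\label{eq-mc1}
m[1,\dots,k]=\sum_{\pi\in NCP(k)}\prod_{B\in\pi}m_\circ[B].
\end{equation}
For $B=(j_1\dots j_t)$, the symbol $m_\circ[B]$ stands for $m_\circ[1,\dots,t]$ evaluated at $z_{j_1},\dots,z_{j_t}$.
\end{definition}

The term $m_\circ[1,\dots,k]$ occurs once in~\eqref{eq-mc1}, and all other factors have fewer arguments. By induction, $m_\circ[\cdot]$ is therefore uniquely determined and cyclically invariant.

\medskip
In the arguments of the deterministic functions below, $T_j=G_jA_j$ is shorthand for the pair $(z_j,A_j)$, and $G_j$ for $(z_j,\Id)$. The deterministic approximation of the normalized trace of~\eqref{eq-chain} is
\begin{equation}\label{eq-first}
\m[T_1,\dots,T_k]:=\sum_{\pi\in NCP(k)}\langle A\rangle_{K(\pi)}\prod_{B\in\pi}m_\circ[B].
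\end{equation}
In particular, $\m[T_j]=m_j\langle A_j\rangle$.

\subsection{Preliminaries Part 2: Second-Order Quantities}\label{sect-prelim2}
Now let $\gamma=(1\dots k)(k+1\dots k+\ell)$. The permutations $\pi$ with equality in~\eqref{eq-euler} are of two kinds.
\begin{itemize}
\item Those with $c(\pi,\gamma)=1$ form the set $\NCA(k,\ell)$ of \emph{annular non-crossing permutations}. This is often taken as the definition. It agrees with the description by non-crossing cycles in an annulus, at least one of which joins the two circles~\cite[Thm.~6.1]{MingoNica}.
\item Those with $c(\pi,\gamma)=2$ preserve both circles, so they are the products $\pi_1\times\pi_2\in NCP(k)\times NCP(\ell)$, where $\pi_2$ acts on $\{k+1,\dots,k+\ell\}$.
\end{itemize}
In both cases the Kreweras complement is $K(\pi)=\pi^{-1}\gamma$ (cf.~\cite[Rem.~6.7]{MingoNica}). In the second case it equals $K(\pi_1)\times K(\pi_2)$.

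\begin{definition}[Second-order free cumulants]\label{def-cc}
Given functions $m[\cdot|\cdot]$ of two tuples of spectral parameters, $m_{\circ\circ}[\cdot|\cdot]$ is defined by requiring, for all $k,\ell\geq1$,
\begin{align}
m[1,\dots,k|k+1,\dots,k+\ell]&=\sum_{\pi\in\NCA(k,\ell)}\prod_{B\in\pi}m_\circ[B]\label{eq-mc2}\\
&\quad+\sum_{\substack{\pi_1\times\pi_2\in NCP(k)\times NCP(\ell)\\U_1\in\pi_1,\ U_2\in\pi_2}}m_{\circ\circ}[U_1|U_2]\prod_{\substack{B\in\pi_1\times\pi_2\\B\neq U_1,U_2}}m_\circ[B].\nonumber
\end{align}
The blocks $U_1$ and $U_2$ are called \emph{marked}.
\end{definition}

The term $m_{\circ\circ}[1,\dots,k|k+1,\dots,k+\ell]$ occurs once, so~\eqref{eq-mc2} determines $m_{\circ\circ}[\cdot|\cdot]$ uniquely by induction on $k+\ell$.

\section{Main Result}\label{sect-results}

\subsection{The Recursion}
Let $\alpha=(T_1,\dots,T_k)$ and $\beta=(T_{k+1},\dots,T_{k+\ell})$, and let $\alpha':=(T_1,\dots,T_{k-1},G_k)$ be $\alpha$ with $A_k$ replaced by $\Id$. For a function $\fg[\cdot|\cdot]$ of two such tuples, put
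\begin{align}
(\cR\fg)[\alpha|\beta]&:=\fg[T_2,\dots,T_{k-1},G_kA_kA_1|\beta]\nonumber\\
&\quad+\sum_{j=1}^{k-1}\fg[T_1,\dots,T_{j-1},G_j|\beta]\,\m[T_j,\dots,T_k]\nonumber\\
&\quad+\sum_{j=2}^{k}\m[T_1,\dots,T_{j-1},G_j]\,\fg[T_j,\dots,T_k|\beta]\label{eq-R}\\
&\quad+\sum_{j=1}^{\ell}\m[T_1,\dots,T_k,T_{k+j},\dots,T_{k+\ell},T_{k+1},\dots,T_{k+j-1},G_{k+j}].\nonumber
\end{align}
For $k=1$, the first term is $\fg[\emptyset|\beta]:=0$.

\begin{definition}\label{def-M}
The function $\m_{GUE}[\cdot|\cdot]$ is the solution $\fg$ of
\begin{equation}\label{eq-recursion}
\fg[\alpha|\beta]=m_1\Big((\cR\fg)[\alpha|\beta]+q_{1,k}\langle A_k\rangle(\cR\fg)[\alpha'|\beta]\Big),\qquad k,\ell\geq1.
\end{equation}
Its value at $A_1=\dots=A_{k+\ell}=\Id$ is the function $m[\cdot|\cdot]$ to which we apply Definition~\ref{def-cc}.
\end{definition}

The right-hand side of~\eqref{eq-recursion} only involves $\fg$ with a first argument shorter than $\alpha$, so the solution exists and is unique. This is the recursion of~\cite[Def.~2.1]{Reker} with $\kappa_4=\sigma=\widetilde\omega_2=0$, after collecting the terms that contain $q_{1,k}$. That definition also asks for symmetry in $\alpha$ and $\beta$, which will come out of the proof.

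\subsection{Solution of the Recursion}

\begin{theorem}[{Reker~\cite[Thm.~2.4]{Reker}}]\label{thm-main}
Let $k,\ell,N\in\N$. For all $z_1,\dots,z_{k+\ell}\in\C\setminus\R$ and $A_1,\dots,A_{k+\ell}\in\C^{N\times N}$,
\begin{align}
\m_{GUE}[\alpha|\beta]&=\sum_{\pi\in\NCA(k,\ell)}\langle A\rangle_{K(\pi)}\prod_{B\in\pi}m_\circ[B]\label{eq-main}\\
&\quad+\sum_{\substack{\pi_1\times\pi_2\in NCP(k)\times NCP(\ell)\\U_1\in\pi_1,\ U_2\in\pi_2}}\langle A\rangle_{K(\pi_1)}\langle A\rangle_{K(\pi_2)}\,m_{\circ\circ}[U_1|U_2]\prod_{\substack{B\in\pi_1\times\pi_2\\B\neq U_1,U_2}}m_\circ[B].\nonumber
\end{align}
\end{theorem}

\begin{remark}
In the first sum, the arguments of $m_\circ[B]$ follow the order of the cycle $B$. This matters: although the arXiv version of~\cite{Reker} describes $m_\circ[\cdot]$ as fully symmetric,~\eqref{eq-mc1} gives
\[
m_\circ[1,2,3,4]-m_\circ[1,2,4,3]=m_\circ[1,3]m_\circ[2,4]-m_\circ[1,4]m_\circ[2,3],
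\]
which is not identically zero since $m_\circ[i,j]=m_im_jq_{i,j}$. We only use cyclic invariance.
\end{remark}

\section{Proof of Theorem~\ref{thm-main} (Formula for \texorpdfstring{$\m_{GUE}[\cdot|\cdot]$}{the GUE Covariance})}\label{sect-proof}

Fix $N$ and the matrices $A_j$. The functions~\eqref{eq-divdif} are holomorphic for $z_j$ in the connected set $\Omega:=(\C\cup\{\infty\})\setminus[-2,2]$. Moreover, $|m|<1$ on $\Omega$, because $m(\infty)=0$ and $|m(z)|=1$ would force $z\in[-2,2]$ by~\eqref{eq-dyson}. Both sides of~\eqref{eq-main} are polynomials in divided differences and the $q_{i,j}$, hence holomorphic on $\Omega^{k+\ell}$. It therefore suffices to compare their Taylor series at infinity. From now on, all functions of the $z_j$ are treated as formal power series in the $z_j^{-1}$.

\medskip
Let $n\to\infty$ along the multiples of $N$, and identify $A_j$ with $A_j\otimes\Id_{n/N}$. This respects products and normalized traces. Let $H$ be an $n\times n$ GUE matrix, i.e., a centered Gaussian Hermitian matrix with
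\begin{equation}\label{eq-GUE}
\E H_{xy}H_{x'y'}=\frac1n\delta_{xy'}\delta_{yx'},
\end{equation}
and put
\[
G_j:=-\sum_{p\geq0}z_j^{-p-1}H^p,\qquad T_j:=G_jA_j.
\]
Expectations and limits are taken coefficient by coefficient. Thus only polynomials in $H$ occur, and every statement remains true when some of the variables $z_j$ are set equal. We write $\cum$ for the classical (multilinear) joint cumulant.

\subsection{Part 1: Diagrams}

\begin{definition}[Diagrams]\label{def-diagram}
A \emph{diagram} $\Gamma$ on a finite vertex set $S\subset\N$ consists of integers $p_j\geq0$, $j\in S$, and a pairing of the \emph{half-edges} $(j,1),\dots,(j,p_j)$, $j\in S$, into \emph{edges}. Its weight is
\[
w_\Gamma:=\prod_{j\in S}\big(-z_j^{-p_j-1}\big).
\]
Add a \emph{root} $(j,0)$ at each vertex. Let $\nu$ be the permutation with cycles $((j,0)\,(j,1)\dots(j,p_j))$, and let $\tau$ exchange paired half-edges and fix the roots. The cycles of $\nu^{-1}\tau$ are the \emph{faces} of $\Gamma$. The permutation $\pi_\Gamma$ of $S$ sends $j$ to $j'$ if $(j',0)$ is the first root after $(j,0)$ along its face.
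\end{definition}

Write $e$, $f$, and $b$ for the numbers of edges, faces, and connected components of $\Gamma$. The permutations $\nu$ and $\tau$ act on $|S|+2e$ elements, with $|\nu|=|S|$, $|\tau|=|S|+e$, and $c(\nu,\tau)=b$. Hence~\eqref{eq-euler} gives
\begin{equation}\label{eq-planar}
|S|-e+f\leq2b.
\end{equation}
We call $\Gamma$ \emph{planar} if equality holds or, equivalently, if it holds for every component. Note that each cycle of $\pi_\Gamma$ lies in one component, and each component contains at least one cycle.

\begin{example}
There are two connected diagrams on $\{1,2\}$ with $p_1=p_2=2$, and both are planar. Pairing $(1,1)$ with $(2,2)$ gives $\pi_\Gamma=(12)$, and pairing it with $(2,1)$ gives $\pi_\Gamma=(1)(2)$. In the next lemma, they account for the two terms of $\cum(\Tr H^2A_1,\Tr H^2A_2)=\langle A_1A_2\rangle+\langle A_1\rangle\langle A_2\rangle$.
\end{example}

For the next two lemmas, let $\gamma$ be a permutation of $[r]$ with cycles $C_1,\dots,C_s$. Given a diagram $\Gamma$ on $[r]$, call a non-empty set of vertices \emph{closed} if it is both a union of cycles of $\gamma$ and a union of components of $\Gamma$. We say that $\Gamma$ \emph{links} $\gamma$ if the only closed set is $[r]$.

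\begin{lemma}[Wick expansion]\label{lem-wick}
Let $X_i:=\Tr\prod_{j\in C_i}T_j$, with the product taken in the order of $C_i$. Then
\begin{equation}\label{eq-wick}
\cum(X_1,\dots,X_s)=\sum_{\Gamma\text{ links }\gamma}n^{d(\Gamma)}\langle A\rangle_{\pi_\Gamma^{-1}\gamma}\,w_\Gamma,\qquad d(\Gamma):=f-e-|\pi_\Gamma|+|\pi_\Gamma^{-1}\gamma|.
\end{equation}
\end{lemma}

\begin{proof}
The coefficient of $\prod_j(-z_j^{-p_j-1})$ in $X_1\dots X_s$ is
\[
\sum_x\ \prod_{\text{half-edges }h}H_{x(\nu^{-1}h),x(h)}\ \prod_{j=1}^r(A_j)_{x(j,p_j),x(\gamma(j),0)},
\]
where $x$ assigns an index in $[n]$ to every root and half-edge. By Wick's formula, its expectation is a sum over the pairings of the half-edges, i.e., over diagrams. By~\eqref{eq-GUE}, a diagram contributes the factor $n^{-e}$ and the constraint $x(h)=x(\nu^{-1}\tau h)$ for every half-edge $h$. In other words, $x$ is constant along each face, except that it may change on leaving a root.

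Write $\pi=\pi_\Gamma$. Each of the $f-|\pi|$ faces without a root carries a free index and gives a factor $n$. On the other faces, $x$ is determined by the free indices $a_j:=x(j,0)$. Since $(j,p_j)$ directly follows $(j,0)$ along its face, $x(j,p_j)=a_{\pi(j)}$. Substituting $y_j=a_{\pi(j)}$, the remaining sum is
\[
\sum_{a\in[n]^r}\prod_{j=1}^r(A_j)_{a_{\pi(j)},a_{\gamma(j)}}=\sum_{y\in[n]^r}\prod_{j=1}^r(A_j)_{y_j,y_{\pi^{-1}\gamma(j)}}=n^{|\pi^{-1}\gamma|}\langle A\rangle_{\pi^{-1}\gamma}.
\]
Thus $\E X_1\dots X_s$ is the sum in~\eqref{eq-wick} extended to all diagrams on $[r]$, and likewise for every subfamily of the $X_i$. A diagram splits uniquely into linking diagrams on its minimal closed sets, and its contribution is the product of theirs. So the sums over linking diagrams satisfy the relations that define the classical cumulants.
\end{proof}

\begin{lemma}[Power counting]\label{lem-count}
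Let $\Gamma$ link $\gamma$, and write $\pi=\pi_\Gamma$ and $c=c(\pi,\gamma)$. Then $d(\Gamma)\leq2-s$. Equality holds if and only if $\Gamma$ is planar, $(\pi,\gamma)$ gives equality in~\eqref{eq-euler}, and
\begin{equation}\label{eq-tree}
b=|\pi|+1-c.
\end{equation}
\end{lemma}

\begin{proof}
By the definition of $d(\Gamma)$,
\[
2-s-d(\Gamma)=\big(2b-r+e-f\big)+\big(r+2c-|\pi|-|\pi^{-1}\gamma|-s\big)+2\big(|\pi|+1-b-c\big).
\]
The first two brackets are non-negative by~\eqref{eq-planar} and~\eqref{eq-euler}. For the third, form a bipartite multigraph on the $b$ components of $\Gamma$ and the $c$ orbits of the group generated by $\pi$ and $\gamma$. Each cycle of $\pi$ is an edge, joining the component and the orbit in which it lies. Every connected component of this multigraph gives a closed set, so there is only one. Hence $|\pi|\geq b+c-1$.
\end{proof}

For a cycle $B$, let $w[B]$ be the sum of $w_\Gamma$ over the connected planar diagrams on the elements of $B$ with $\pi_\Gamma=B$. For two disjoint cycles, let $w[U_1|U_2]$ be the same sum over diagrams on $U_1\cup U_2$ with $\pi_\Gamma=U_1\times U_2$. These series do not involve the $A_j$, and relabeling the vertices only renames their variables.

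\begin{lemma}[Leading terms]\label{lem-limits}
As $n\to\infty$, the following hold.
\begin{itemize}
\item[(a)] $\E\langle T_1\dots T_k\rangle\to\m[T_1,\dots,T_k]$.
\item[(b)] $\cum(\Tr T_1\dots T_k,\Tr T_{k+1}\dots T_{k+\ell})\to\ff[\alpha|\beta]$, where $\ff[\alpha|\beta]$ is the right-hand side of~\eqref{eq-main} with $w[U_1|U_2]$ in place of $m_{\circ\circ}[U_1|U_2]$.
\item[(c)] The joint cumulant of three traces of resolvent chains tends to zero.
\end{itemize}
\end{lemma}

\begin{proof}
We apply Lemmas~\ref{lem-wick} and~\ref{lem-count} with $s=1,2,3$ and sort the diagrams with $d(\Gamma)=2-s$ by $\pi=\pi_\Gamma$.

\medskip
(a) Here $c=1$ and every diagram is linking. The leading diagrams are the planar ones with $\pi\in NCP(k)$ and $b=|\pi|$, i.e., with one component for each cycle of $\pi$. The components can be chosen independently, so
\[
\E\langle T_1\dots T_k\rangle\to\sum_{\pi\in NCP(k)}\langle A\rangle_{K(\pi)}\prod_{B\in\pi}w[B].
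\]
If all $A_j=\Id$, the limit is also $m[1,\dots,k]$, by~\eqref{eq-divdif} and the semicircle law $\E\langle H^p\rangle\to\int x^p\rho_{sc}(x)\dx x$. Thus $w[\cdot]$ satisfies~\eqref{eq-mc1}. By uniqueness, $w[B]=m_\circ[B]$ for every cycle $B$, which proves~(a).

\medskip
(b) The leading diagrams are planar, and $\pi$ is of one of the two kinds in Section~\ref{sect-prelim2}. If $c=1$, then $\pi\in\NCA(k,\ell)$, and~\eqref{eq-tree} again says that there is one component for each cycle. All such diagrams are linking, because some cycle of $\pi$ meets both circles. Their total weight is $\prod_{B\in\pi}w[B]$, which gives the first sum.

If $c=2$, then $\pi=\pi_1\times\pi_2\in NCP(k)\times NCP(\ell)$ and $b=|\pi|-1$. So one component contains two cycles $U_1,U_2$, and every other component contains one. Such a diagram is linking exactly when $U_1$ and $U_2$ lie on different circles, say $U_1\in\pi_1$ and $U_2\in\pi_2$. For given $\pi,U_1,U_2$, the total weight is $w[U_1|U_2]\prod_{B\neq U_1,U_2}w[B]$, which gives the second sum.

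\medskip
(c) Every linking diagram has $d(\Gamma)\leq-1$.
\end{proof}

\subsection{Part 2: Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We show that $\ff$ satisfies~\eqref{eq-recursion}. Set
\begin{gather*}
P:=T_1\dots T_k,\qquad Y:=\Tr(T_{k+1}\dots T_{k+\ell})-\E\Tr(T_{k+1}\dots T_{k+\ell}),\\
Q_j:=T_{k+j}\dots T_{k+\ell}T_{k+1}\dots T_{k+j-1}G_{k+j},\qquad j\in[\ell].
\end{gather*}
For a polynomial $F$ in the entries of $H$, Gaussian integration by parts reads $\E H_{xy}F=n^{-1}\E\,\partial_{yx}F$, where $\partial_{yx}=\partial/\partial H_{yx}$. With the matrix units $E_{yx}$, we have $\partial_{yx}G_j=-G_jE_{yx}G_j$, and hence
\[
\partial_{yx}P_{yx}=-\sum_{j=1}^k(T_1\dots T_{j-1}G_j)_{yy}(T_j\dots T_k)_{xx},\qquad \partial_{yx}Y=-\sum_{j=1}^\ell(Q_j)_{xy}.
\]
Take $F=P_{yx}Y$ and sum over $x$ and $y$. Since $HG_1=\Id+z_1G_1$, this gives
\begin{align}
-z_1\E[\Tr(P)Y]&=\E[\Tr(T_2\dots T_kA_1)Y]+\sum_{j=1}^\ell\E\langle PQ_j\rangle\nonumber\\
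&\quad+\frac1n\sum_{j=1}^k\E\big[\Tr(T_1\dots T_{j-1}G_j)\Tr(T_j\dots T_k)Y\big].\label{eq-loop}
\end{align}
As $Y$ is centered, the first term on the right vanishes for $k=1$. For the same reason, any two traces $X,X'$ satisfy $\E[XY]=\cum(X,Y)$ and
\[
\E[XX'Y]=\cum(X,Y)\,\E X'+\E X\,\cum(X',Y)+\cum(X,X',Y).
\]
Lemma~\ref{lem-limits} now gives the limit of every term in~\eqref{eq-loop}. The last line tends to
\[
\sum_{j=1}^k\Big(\ff[T_1,\dots,T_{j-1},G_j|\beta]\,\m[T_j,\dots,T_k]+\m[T_1,\dots,T_{j-1},G_j]\,\ff[T_j,\dots,T_k|\beta]\Big).
\]
Only two of these products are absent from~\eqref{eq-R}: the first for $j=k$ and the second for $j=1$. Therefore
\[
-z_1\ff[\alpha|\beta]=(\cR\ff)[\alpha|\beta]+m_k\langle A_k\rangle\ff[\alpha'|\beta]+m_1\ff[\alpha|\beta],
\]
and~\eqref{eq-dyson} turns this into
\begin{equation}\label{eq-almost}
\ff[\alpha|\beta]=m_1\Big((\cR\ff)[\alpha|\beta]+m_k\langle A_k\rangle\ff[\alpha'|\beta]\Big).
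\end{equation}
The case $A_k=\Id$ of~\eqref{eq-almost} yields $m_k\ff[\alpha'|\beta]=q_{1,k}(\cR\ff)[\alpha'|\beta]$. Substituting this back into~\eqref{eq-almost} gives~\eqref{eq-recursion}. By induction on $k$, we conclude that $\ff=\m_{GUE}$. In particular, $\m_{GUE}[\cdot|\cdot]$ is symmetric and cyclic in each argument, being a limit of covariances of traces.

\medskip
Finally, take all $A_j=\Id$. The identity $\m_{GUE}=\ff$ then says that $w[\cdot|\cdot]$ satisfies~\eqref{eq-mc2}, so $w[U_1|U_2]=m_{\circ\circ}[U_1|U_2]$ by uniqueness. As $w[\cdot|\cdot]$ does not depend on the deterministic matrices, the identity $\m_{GUE}=\ff$ for general $A_j$ is~\eqref{eq-main}.
\end{proof}

\end{document}
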